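\documentclass[10pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\thesection{\Roman{section}}
\renewcommand\thesubsection{\Alph{subsection}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\hat\ell}
\newcommand{\hJ}{\hat J}
\newcommand{\hF}{\hat F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\Br}{\operatorname{Br}}

\title{Relaxed Barrier Function Based Model Predictive Control\\
without Terminal Ingredients:\\
Logarithmic Horizons and Nearly Maximal Safe Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study model predictive control of linear systems in which polytopic
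constraints are replaced by quadratically relaxed logarithmic barriers with
weight $\eps$ and relaxation parameter $\delta$. Feller and Ebenbauer proved
global stability without a terminal set by means of a terminal cost of size
$\eps/\delta^2$. We show that the terminal cost can be dropped as well: for
every stabilizable plant, a horizon logarithmic in $1/\delta$ gives global
exponential stability at a rate independent of $\delta$. We also determine the
trade-off between terminal weight and horizon over the whole range between
these two designs. At a logarithmic horizon, the constraints hold exactly on the
maximal controlled invariant set shrunk by a factor $1-\eta$, provided that
$\delta$ is at most of order $\eps\eta/\ln(2/\eta)$. An example shows that the
leading terms of the horizon bounds are sharp, including their coefficients, and
that the bound on $\delta$ has the optimal order in each of $\eps$ and $\eta$.
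\end{abstract}

\section{Introduction}

Model predictive control (MPC) computes its input from a finite-horizon optimal
control problem that is solved anew at every sampling instant. In barrier
function based MPC~\cite{wills}, the inequality constraints of this problem are
moved into the cost with a weight $\eps$. If the logarithmic barriers are
continued by quadratic functions below a slack $\delta$~\cite{hauser}, the
problem becomes smooth, strongly convex, and solvable at every state. Feller and
Ebenbauer~\cite[Theorems~4 and~5]{FE} showed that such a controller can be made
globally stabilizing without a terminal set. Later work treats truncated
optimization~\cite{FE2} and hard input constraints~\cite{CL}.

Three restrictions remain in~\cite{FE}. First, the terminal cost must dominate
the relaxed cost-to-go globally, and in the quadratic design it grows like
$\eps/\delta^2$. Second, for that design exact constraint satisfaction is
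recovered in the interior of the set of states that can be steered exactly to
the origin within the horizon~\cite[Theorem~7]{FE}. This interior is empty if the
plant has a nonzero uncontrollable eigenvalue. Third, when constraints are
active, the certificate for constraint satisfaction requires $\delta$ to be
exponentially small in $1/\eps$.

The general theory of MPC without terminal ingredients gives stabilizing
horizons of order $\gamma\ln\gamma$, where $\gamma$ bounds the ratio of the value
function to the stage cost~\cite{GPSW,KZG}. For relaxed barriers $\gamma$ is in
general of order $\eps/\delta^2$, so for fixed $\eps$ these horizons grow like
$\delta^{-2}\ln(1/\delta)$. With hard constraints, a sufficiently long horizon
covers any compact subset of the interior of the maximal controlled invariant
set~\cite{BGW}, and a weighted terminal cost or tail enlarges the region of
attraction~\cite{limon,perez}. These results are regional.

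In this paper, we remove the three restrictions at the price of a logarithmic
horizon. The bounds involve an integer $M(t)=O(\ln(2/t))$ that depends only on
the plant and the constraints. It is the number of steps after which outer and
inner approximations of the maximal controlled invariant set agree to relative
accuracy $t$. In Section~\ref{sec:main} we prove the following.
\begin{itemize}
\item For fixed $\eps$ and any fixed quadratically bounded terminal cost,
including zero, a horizon $M(\delta)+O(\ln(1+M(\delta)))$ gives global
exponential stability (Theorem~\ref{thm:free}).
\item If the terminal weight of~\cite{FE} is reduced by a factor of order $t^2$,
a horizon $M(t)+O(\ln(1+M(t)))$ suffices (Theorem~\ref{thm:trade}). The end point
$t=1$ allows every horizon and is~\cite[Theorem~5]{FE}.
\item In the setting of Theorem~\ref{thm:free}, the constraints hold exactly on
any compact subset of the interior of the maximal controlled invariant set. For a
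positive definite state weight, $\delta$ need only be proportional to $\eps$.
From every initial state, the violation is within a constant factor of the
unavoidable one, up to a term that vanishes with $\delta$
(Theorem~\ref{thm:safe}).
\end{itemize}
Section~\ref{sec:example} gives the corresponding worst-case lower bounds.

The proofs rest on one observation. The ratio of the value function to the stage
cost blows up as $\delta\to0$, but their convex conjugates remain comparable.
We therefore work with the product of state and costate. Its use as a Lyapunov
function is classical in turnpike theory~\cite{cass}, and estimating the costate
through stabilizability is also a standard turnpike argument, cf.~\cite{PZ}. It
is likewise known that a relaxed barrier enforces a constraint once its slope
dominates the Lagrange multiplier, see~\cite{grandia} and the references there.
What we add are estimates that are uniform in $\delta$ and survive in closed loop.

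Throughout, $|\cdot|$ is the Euclidean norm, $G_i$ is the $i$-th row of $G$, and
$f^*(p)=\sup_y\,(p^\top y-f(y))$. Subscripts denote predicted quantities and
$x(k),u(k)$ denote closed-loop quantities.

\section{Problem Setup}

We consider the system
\begin{equation}\label{eq:sys}
x(k+1)=Ax(k)+Bu(k),\qquad x(k)\in\mathbb R^n,\quad u(k)\in\mathbb R^m,
\end{equation}
and write $z=(x,u)$. The state and input constraints form a compact polytope
\[
\cZ=\mathcal X\times\mathcal U=\{z:\ s_i(z):=d_i-G_iz\ge0,\ i=1,\dots,q\},
\qquad d_i>0.
\]
A \emph{trajectory of length $T$} is a solution $z_0,\dots,z_{T-1},x_T$
of~\eqref{eq:sys}. It is \emph{admissible} if $z_k\in\cZ$ for all $k<T$.

The quadratically relaxed logarithmic barrier is
\[
b(s)=\begin{cases}-\ln s,&s>\delta,\\[1mm]
\frac12\bigl[\bigl(\frac{s-2\delta}{\delta}\bigr)^2-1\bigr]-\ln\delta,&s\le\delta.
\end{cases}
\]
With $\ell(z)=x^\top Qx+u^\top Ru$ and fixed weights $\omega_i\ge1$, the stage
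cost is
\[
\hl(z)=\ell(z)+\eps\sum_{i=1}^q\omega_i\phi_i(G_iz),\qquad
\phi_i(t)=b(d_i-t)-b(d_i)-t/d_i .
\]
This covers both recenterings of~\cite{FE}. Gradient recentering has
$\omega_i=1$. Weight recentering has $\sum_i\omega_iG_i/d_i=0$, so that the
linear terms cancel. For a continuous terminal cost $\hF\ge0$, the controller
solves
\begin{equation}\label{eq:ocp}
\hJ_N(x)=\min\Bigl\{\sum_{k=0}^{N-1}\hl(z_k)+\hF(x_N):\
x_0=x,\ x_{k+1}=Ax_k+Bu_k\Bigr\}
\end{equation}
at $x=x(k)$ and applies the first input of a minimizer.

\begin{ass}\label{ass}
The pair $(A,B)$ is stabilizable, $Q\succeq0$, $R\succ0$, $0<\eps\le1$, and
$0<\delta\le\bar\delta:=\frac12\min\{1,d_1,\dots,d_q\}$.
\end{ass}

Assumption~\ref{ass} is in force throughout. A \emph{constant} is a positive
number that depends only on $A,B,G,d,\omega,Q,R$ and, if $Q$ is singular, on
$\eps$. Constants never depend on $\delta$, $N$, $\hF$ or the state. The symbols
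$c$, $C$ and $\mu\in(0,1)$ denote constants that may change from line to line,
and $f\asymp g$ means $cg\le f\le Cg$.

\begin{defn}
For $0\le M\le\infty$, let $\cV_M$ be the set of initial states of admissible
trajectories of length $M$. Thus $\cV_0=\mathbb R^n$, and $\cV_\infty$ is the
maximal controlled invariant set. Let $\cS_M$ be the set of initial states of
admissible trajectories of length $M$ with $x_M\in\frac12\cV_\infty$. For
$0<t\le1$ put
\[
M(t)=\min\{M\ge0:\ (1-t)\cV_M\subseteq\cS_M\}.
\]
\end{defn}

We have $M(1)=0$, and $M(t)\ge1$ for $t<1$. No controller can satisfy the
constraints from a state outside $\cV_\infty$.

\section{Preliminary Results}

Fix $K$ such that $A_K=A+BK$ is Schur stable. Put $\Gamma=[\,I\ \ K^\top]$ and
$\Phi_k=\Gamma^\top A_K^k$, so that $(\Phi_kx)_{k\ge0}$ is the trajectory from $x$
under $u=Kx$. Fix a norm $|\cdot|_*$ and $\lambda\in(0,1)$ with
$|A_K^\top p|_*\le\lambda|p|_*$. Fix $r>0$ such that $|z|\le r$ implies
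$G_iz\le d_i/2$ for all $i$.

\subsection{Approximation of the Maximal Controlled Invariant Set}

The first lemma is a quantitative form of a familiar convex combination
argument, cf.~\cite{GC,BGW}.

\begin{lem}\label{lem:sets}
We have $M(t)\le C\ln(2/t)$. For each $r_0>0$ there is an integer $m_0$ such that
every state in $\frac12\cV_\infty$ has an admissible trajectory of length $m_0$
with $|x_{m_0}|\le r_0$.
\end{lem}

\begin{proof}
Let $(z_k)$ be an admissible trajectory of length $M\ge1$ from $x$. Then
$|x_j|\le C$ for $j\le M$. For $\rho>1$ put $t_j=\rho^{j-M}$ and
\[
\bar z_k=(1-t_k)z_k+\sum_{j=1}^k(t_j-t_{j-1})\Phi_{k-j}x_j,\qquad k<M.
\]
At time $j$, the fraction $t_j-t_{j-1}$ of the state is handed to the linear
feedback. Hence $(\bar z_k)$ is a trajectory from $(1-\rho^{-M})x$ to
$\bar x_M=\sum_{j=1}^M(t_j-t_{j-1})A_K^{M-j}x_j$. Since
$t_j-t_{j-1}\le(\rho-1)t_k$ for $j\le k$, the sum in $\bar z_k$ has norm at most
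$C(\rho-1)t_k$, and $|\bar x_M|\le C(\rho-1)$.

Choose $\rho$ with $C(\rho-1)\le\min\{r,r_0\}$. Then
$\bar z_k\in(1-t_k)\cZ+t_k\cZ=\cZ$ and $|\bar x_M|\le r_0$. Both properties
persist when the trajectory is scaled down. So if $\rho^{-M}\le t$, every state
in $(1-t)\cV_M$ can be steered admissibly into the ball of radius $r_0$ in $M$
steps. Taking $t=1/2$ gives the second claim. For the first, take $r_0$ so small
that this ball lies in $\frac12\cV_\infty$, which is possible because $u=Kx$ is
admissible near the origin.
\end{proof}

\subsection{Properties of the Relaxed Stage Cost}

Let $\psi=-b'$, so that $\psi(s)=1/s$ for $s\ge\delta$ and
$\psi(s)=(2\delta-s)/\delta^2$ for $s\le\delta$. This function is positive and
strictly decreasing, $s\psi(s)\le1$, and
$b''(s)=\max\{s,\delta\}^{-2}\le\psi(s)^2$. Define
\[
L=1+\frac{\eps}{\delta^2},\qquad
\chi(s)=\frac{s}{1+s}+\frac sL,\qquad \Omega(s)=s\chi(s)\qquad(s\ge0).
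\]
The function $\chi$ is increasing and concave, and $\Omega$ is increasing and
convex. Moreover, $s\le1+2\Omega(s)$ and
$a\Omega(s)\le\Omega(as)\le a^2\Omega(s)$ for $a\ge1$. In particular,
$\Omega(s)\le C\Omega(s')$ implies $s\le Cs'$, and convexity gives
\begin{equation}\label{eq:Om}
\Omega(\lambda s+s')\le\lambda\Omega(s)+C\Omega(s').
\end{equation}
Finally, put
\[
D(z)=\nabla\hl(z)^\top z,\qquad
\Br(z',z)=\hl(z')-\hl(z)-\nabla\hl(z)^\top(z'-z).
\]

\begin{lem}\label{lem:cost}
The convex function $\hl$ has the following properties.
\begin{itemize}
\item[(a)] $\nabla\hl$ is $CL$-Lipschitz and $c|z|^2\le\hl(z)\le CL|z|^2$.
Moreover, $\hl(z)\le C|z|^2$ for $|z|\le r$, and there is a constant $\bar r$ such
that $\hl(z)\ge cL|z|^2$ for $|z|\ge\bar r$.
\item[(b)] If $s\ge0$ and $\hl(z)\le s|z|$, then $|z|\le C\chi(s)$. For all $g$,
$\hl^*(g)\asymp\Omega(|g|)$. If $g=\nabla\hl(z)$, then $|z|\le C\chi(|g|)$ and
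$\hl(z)\le D(z)\asymp\Omega(|g|)$.
\item[(c)] If $s_i(z)\le d_i/2$, then $\eps\,\psi(s_i(z))\,G_iz\le2D(z)$.
\item[(d)] $\nabla\hl(z)^\top(\bar z-z)\le C$ for all $z$ and all $\bar z\in\cZ$.
\item[(e)] If $D(z),D(z')\le h$, then
$\eps|\nabla\hl(z')-\nabla\hl(z)|^2\le C\min\{L,1+h^2\}\Br(z',z)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\phi_i(0)=\phi_i'(0)=0$ and $\phi_i''(t)=\max\{d_i-t,\delta\}^{-2}$.
This is at most $\delta^{-2}$, with equality for $t\ge d_i$. It is at most
$4/d_i^2$ for $t\le d_i/2$ and at least $1/d_i^2$ for $t\ge0$. The upper bounds
follow. Since $\cZ$ is bounded, an index $i$ maximizing $G_iz/d_i$ satisfies
$G_iz\ge c|z|$. Hence $\phi_i(G_iz)\ge c|z|^2$, and
$\phi_i(G_iz)\ge c|z|^2/\delta^2$ once $G_iz\ge2d_i$. The bound
$\hl\ge c|z|^2$ now follows from $\ell$ if $Q\succ0$ and from the barrier
otherwise. Combining it with the last estimate gives the remaining claim.

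(b) Let $\hl(z)\le s|z|$. By (a), $|z|\le C\min\{s,1\}$ if $|z|\le\bar r$, and
$|z|\le Cs/L$ otherwise. The supremum defining $\hl^*(g)$ can be restricted to
points with $\hl(z)\le|g||z|$, so $\hl^*(g)\le C\Omega(|g|)$. The reverse bound
follows from the upper bounds in (a) by testing the supremum at
\begin{equation}\label{eq:test}
cg/(1+|g|)\qquad\text{and}\qquad cg/L
\end{equation}
with a small $c$. For $g=\nabla\hl(z)$ we have
$\hl(z)+\hl^*(g)=D(z)\le|g||z|$, which gives the last claims.

(c) In $D(z)=2\ell(z)+\eps\sum_j\omega_j\phi_j'(G_jz)G_jz$ all terms are
nonnegative. If $s_i\le d_i/2$, then $\psi(s_i)\ge2/d_i$, so
$\phi_i'(G_iz)=\psi(s_i)-1/d_i\ge\psi(s_i)/2$.

(d) The quadratic part contributes at most $\ell(\bar z)-\ell(z)\le C$. Let
$t=G_iz$ and $\bar t=G_i\bar z\in[-C,d_i]$. If $t\le0$, then
$-1/d_i\le\phi_i'(t)\le0$ and $\bar t-t\ge-C$, so $\phi_i'(t)(\bar t-t)\le C$. If
$t\ge0$, then $0\le\phi_i'(t)\le\psi(d_i-t)$, so
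$\phi_i'(t)(\bar t-t)\le\phi_i'(t)(d_i-t)\le1$.

(e) Let $f=\eps\omega_i\phi_i$. At $G_iz$ we have $f''\le C$ if
$s_i(z)\ge d_i/2$. Otherwise $f''\le C\eps\psi(s_i(z))^2\le Ch^2/\eps$ by (c).
The same holds at $G_iz'$. As $f''$ is monotone, it is bounded by
$\Lambda=C\min\{L,1+h^2\}/\eps$ between these two points. A scalar function with
$0\le f''\le\Lambda$ between $t$ and $t'$ satisfies
\[
f(t')-f(t)-f'(t)(t'-t)\ge(f'(t')-f'(t))^2/(2\Lambda).
\]
To see this, integrate
$|f'(s)-f'(t)|\ge\max\{0,|f'(t')-f'(t)|-\Lambda|t'-s|\}$ over $s$. The analogous
inequality holds for $\ell$ with a constant in place of $\Lambda$. Summing the
$q+1$ inequalities proves (e).
\end{proof}

\subsection{Value Functions and Extremals}

\begin{defn}
An \emph{extremal of length $T$} is a trajectory together with costates
$p_0,\dots,p_T$ such that, with $g_k=\nabla\hl(z_k)$,
\begin{equation}\label{eq:ext}
g_k+[\,A\ \ B\,]^\top p_{k+1}=(p_k,0),\qquad k<T.
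\end{equation}
We write $H_k=p_k^\top x_k$.
\end{defn}

Multiplying~\eqref{eq:ext} by $\Gamma$ gives
\begin{equation}\label{eq:adj}
p_k=\Gamma g_k+A_K^\top p_{k+1}.
\end{equation}
Pairing~\eqref{eq:ext} with an arbitrary trajectory $(\bar z_k)$ gives
\begin{equation}\label{eq:pair}
p_0^\top\bar x_0=\sum_{k<j}g_k^\top\bar z_k+p_j^\top\bar x_j,\qquad j\le T.
\end{equation}
In particular, $H_k=D(z_k)+H_{k+1}$, so $H_k$ is nonincreasing. If
$\bar x_0=x_0$, then~\eqref{eq:pair} and convexity yield
\begin{equation}\label{eq:low}
\sum_{k<j}\hl(\bar z_k)\ge\sum_{k<j}\hl(z_k)+H_j-p_j^\top\bar x_j .
\end{equation}
Let $V(x)$ be the infimum of $\sum_{k\ge0}\hl(z_k)$ over all infinite
trajectories from $x$.

\begin{lem}\label{lem:value}
Let $f=V$, or let $f=\hJ_j$ for a quadratic terminal cost with
$0\le\hF(x)\le CL|x|^2$. Then $f$ is convex, $\nabla f$ exists and is
$CL$-Lipschitz, and $0\le f(x)\le\nabla f(x)^\top x\le CL|x|^2$. Optimal
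trajectories exist and are extremals with $p_k=\nabla V(x_k)$ and
$p_k=\nabla\hJ_{j-k}(x_k)$, respectively. Moreover,
\begin{equation}\label{eq:H}
H(x):=\nabla V(x)^\top x\ge c\,\Omega(|\nabla V(x)|).
\end{equation}
\end{lem}

\begin{proof}
The function $f$ is convex as a partial infimum of a convex function. The
trajectory $(\Phi_kx)$ shows that $f(x)\le CL|x|^2$, and that $V(x)\le C|x|^2$ on
a ball of constant radius. Adding $\pm\Phi_ky$ to a trajectory from $x$ shows
that $f(x+y)+f(x-y)\le2f(x)+CL|y|^2$. Hence every subgradient $p$ at $x$ satisfies
$0\le f(x+y)-f(x)-p^\top y\le CL|y|^2$. This implies differentiability, and it
is equivalent to convexity with a $2CL$-Lipschitz
gradient~\cite[Theorem~2.1.5]{nesterov}. The stated bounds on $f$ follow from
$f(0)=0$ and $\nabla f(0)=0$.

The minimum in the Bellman equation $V(x)=\min_u\{\hl(x,u)+V(Ax+Bu)\}$ is
attained by coercivity. Iterating the minimizer gives a trajectory of cost at
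most $V(x)$, which is therefore optimal. The nonnegative function
$\hl(x,u)+V(Ax+Bu)-V(x)$ vanishes along any optimal trajectory. So does its
gradient, and this is~\eqref{eq:ext}. The finite-horizon case is the same.
Finally, $H(x)\ge V^*(\nabla V(x))$, and the test points~\eqref{eq:test} give
$V^*(p)\ge c\,\Omega(|p|)$.
\end{proof}

\section{Main Results}\label{sec:main}

We first estimate extremals uniformly in $\delta$. We then derive closed-loop
stability for arbitrary and for Riccati terminal costs, and finally turn to the
constraints.

\subsection{Uniform Costate Estimates}

\begin{lem}\label{lem:ext}
Consider an extremal of length $T$ with $\Omega(|p_T|)\le C_0H_T$. The following
statements hold with constants, and an integer $m_0$, that may depend on $C_0$ but
not on $T$.
\begin{itemize}
\item[(a)] $\Omega(|p_k|)\le CH_k$ for $k\le T$, and $H_k\le C\Omega(|p_k|)$ for
$k<T$. Moreover, $H_j\le C\mu^{j-k}H_k$ for $k\le j\le T$.
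\item[(b)] If $\theta>0$, $1\le M\le T-m_0$ and $\theta x_0\in\cS_M$, then
$H_{M+m_0}\le2(1-\theta)H_0+CM$.
\item[(c)] If $0<t<1$ and $M=M(t)\le T-m_0$, then
$H_{M+m_0}\le C(M+tH_0+H_0^2/L)$.
\item[(d)] For $j\le T$, every trajectory $(\bar z_k)$ of length $j+1$ from $x_0$
satisfies $\sum_{k\le j}\hl(\bar z_k)\ge\sum_{k<j}\hl(z_k)-CH_j$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $\Omega_k=\Omega(|p_k|_*)$. By~\eqref{eq:adj}, \eqref{eq:Om} and
Lemma~\ref{lem:cost}(b), $\Omega_j\le\lambda\Omega_{j+1}+CD(z_j)$. Summation gives
\[
(1-\lambda)\sum_{j=k}^{T-1}\Omega_j\le\Omega_T+C(H_k-H_T)\le CH_k,
\]
which proves the first claim. For $k<T$ we have
$\hl(z_k)\le D(z_k)\le H_k\le|p_k||z_k|$. By Lemma~\ref{lem:cost}(b),
$|z_k|\le C\chi(|p_k|)$, which proves the second claim. Together with
$H_T\le H_{T-1}$, these estimates give $\Sigma_k:=\sum_{j=k}^TH_j\le CH_k$. Hence
$\Sigma_{k+1}=\Sigma_k-H_k\le(1-1/C)\Sigma_k$, and the third claim follows.

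(b) By (a), $|p_j|\le1+C_1H_j$ for a constant $C_1$. Apply Lemma~\ref{lem:sets}
with $r_0=1/(2C_1)$ and put $j=M+m_0$. There is an admissible trajectory
$(\bar z_k)$ of length $j$ from $\theta x_0$ with $|\bar x_j|\le r_0$.
By~\eqref{eq:pair} and Lemma~\ref{lem:cost}(d),
\[
(\theta-1)H_0=\sum_{k<j}g_k^\top(\bar z_k-z_k)+p_j^\top\bar x_j-H_j
\le Cj+r_0-\tfrac12H_j .
\]

(c) If $L\le2$, use $H_{M+m_0}\le H_0\le1+H_0^2$. Otherwise
$\eps/\delta^2\ge L/2$. Since $\psi(s)\ge|s|/\delta^2$ for $s<0$ and
$D(z_k)\le H_0$, Lemma~\ref{lem:cost}(c) gives $s_i(z_k)\ge-CH_0/L$. Thus
$z_k\in(1+v)\cZ$ with $v=CH_0/L$, and $x_0\in(1+v)\cV_M$. Now (b) applies with
$\theta=(1-t)/(1+v)$, and $1-\theta\le t+v$.

(d) By Lemma~\ref{lem:cost}(b) and part (a),
$\hl(\bar z_j)\ge p_j^\top\bar x_j-\hl^*((p_j,0))\ge p_j^\top\bar x_j-CH_j$. Add
this to~\eqref{eq:low}.
\end{proof}

By~\eqref{eq:H}, the lemma applies to infinite-horizon optimal trajectories for
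every $T$. In particular, $H(x)\asymp\Omega(|\nabla V(x)|)$.

\subsection{Closed-Loop Stability: Arbitrary Terminal Costs}

The terminal cost in the next theorem need not be convex or satisfy any decrease
condition. The choice $\hF=0$ is allowed.

\begin{thm}\label{thm:free}
There are constants $C$ and $\mu\in(0,1)$ with the following property. Let $\hF$
be continuous with $0\le\hF(x)\le\sigma|x|^2$, and let
\begin{equation}\label{eq:N}
N\ge M(\delta)+C\ln\frac{(1+\sigma)(1+M(\delta))}{\eps}.
\end{equation}
Then, for every $x(0)\in\mathbb R^n$ and $k\ge0$, the closed loop satisfies
\[
|z(k)|\le C\min\{1,\sqrt L\,\mu^k\}\,|x(0)|.
\]
\end{thm}

\begin{proof}
Let $u$ be the MPC input at $x\ne0$ and let $x^+=Ax+Bu$. Let $(z_k,p_k)$ be the
infinite-horizon optimal extremal from $x$. Let $(z_k')$ consist of $z_0'=(x,u)$
followed by the infinite-horizon optimal trajectory from $x^+$. Put
$g_k'=\nabla\hl(z_k')$, $p^+=\nabla V(x^+)$, $M=M(\delta)$, and
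\[
h=H(x)+D(z_0')+H(x^+),\qquad \Delta=\hl(z_0')+V(x^+)-V(x).
\]
Let $E(a)=\min\{a,1+a^2/L\}$. A small constant $\tau\le1$ will be fixed in
part~iii). Only the constant in~\eqref{eq:N} is chosen after $\tau$.

\emph{i) The input is nearly optimal for the infinite horizon.}
Since $\delta^2L\le2$, we have $\delta a\le1+a^2/L$ for $a\ge0$. By
Lemma~\ref{lem:ext}(a),(c) and the monotonicity of $H_k$, the states $y_k$ of any
infinite-horizon optimal trajectory therefore satisfy
\begin{equation}\label{eq:tail}
H(y_k)\le CM\mu^{k-M}E(H(y_0)),\qquad k\ge M+m_0 .
\end{equation}
Using $(z_k)$ as a candidate in~\eqref{eq:ocp}, and $c|x_N|^2\le V(x_N)\le H(x_N)$,
we get $\hJ_N(x)\le V(x)+C\sigma H(x_N)$. Now let $(y_k)$ start at $x^+$. Apply
Lemma~\ref{lem:ext}(d) to it, with $j=N-2$ and with the last $N-1$ stages of the
MPC plan as $(\bar z_k)$. As $V(y_{N-2})\le H(y_{N-2})$, this gives
\[
\hJ_N(x)\ge\hl(z_0')+V(x^+)-CH(y_{N-2}).
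\]
The two bounds and~\eqref{eq:tail} yield $\Delta\le C(1+\sigma)M\mu^{N-M}E(h)$.
The argument of the logarithm in~\eqref{eq:N} is at least $2$. So a large
constant in~\eqref{eq:N} ensures both $N-2\ge M+m_0$ and
\begin{equation}\label{eq:Delta}
\Delta\le\tau\eps E(h).
\end{equation}

\emph{ii) The gradients have a small relative error.}
By~\eqref{eq:pair}, $\sum_{k<j}g_k^\top(z_k'-z_k)=p_j^\top(x_j-x_j')\to0$. Hence
$\sum_{k\ge0}\Br(z_k',z_k)=\Delta$. All $D(z_k)$ and $D(z_k')$ are at most $h$, so
Lemma~\ref{lem:cost}(e) and~\eqref{eq:Delta} give
\[
|g_k'-g_k|^2\le C\tau\min\{L,1+h^2\}E(h),\qquad k\ge0.
\]
Define $s$ by $\Omega(s)=h$. We claim that $\min\{L,1+h^2\}E(h)\le10s^2$.
\begin{itemize}
\item If $s\le1$, then $h\le2s^2$ and the product is at most $(1+h^2)h$.
\item If $1\le s\le L$, then $h\le2s$ and the product is at most $(1+h^2)+h^2$.
\item If $s\ge L$, then $h\le2s^2/L$ and the product is at most $Lh$.
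\end{itemize}
This proves the claim. By~\eqref{eq:adj},
$p_1-p^+=\sum_{j\ge0}(A_K^\top)^j\Gamma(g_{j+1}-g_{j+1}')$. Therefore
\[
e:=|g_0-g_0'|+|p_1-p^+|\le C\sqrt\tau\,s .
\]

\emph{iii) A Lyapunov function.}
By Lemma~\ref{lem:cost}(b), $|g_0'|\le Cs$, and so $|z_0'|+|x^+|\le C\chi(s)$.
By~\eqref{eq:pair} with $j=1$, $H(x)=g_0^\top z_0'+p_1^\top x^+$. Hence
\begin{equation}\label{eq:e1}
|H(x)-D(z_0')-H(x^+)|\le Ce\chi(s)\le C\sqrt\tau\,h .
\end{equation}
By~\eqref{eq:adj}, $|p_0|_*\le\lambda|p^+|_*+C(|g_0'|+e)$. Since
$\Omega(e)\le C\sqrt\tau\,h$, inequality~\eqref{eq:Om} gives
\begin{equation}\label{eq:e2}
\Omega(|p_0|_*)\le\lambda\Omega(|p^+|_*)+CD(z_0')+C\sqrt\tau\,h .
\end{equation}
Define $W(y)=H(y)-\kappa\,\Omega(|\nabla V(y)|_*)$. For a small constant $\kappa$,
independent of $\tau$, we have $H/2\le W\le H$ and, by~\eqref{eq:e1}
and~\eqref{eq:e2},
\begin{align*}
W(x^+)-W(x)&\le-\tfrac12D(z_0')-\kappa(1-\lambda)\Omega(|p^+|_*)+C\sqrt\tau\,h\\
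&\le-c\bigl(D(z_0')+H(x^+)\bigr)+C\sqrt\tau\,h .
\end{align*}
For small $\tau$, \eqref{eq:e1} also gives $D(z_0')+H(x^+)\ge h/4$. We can thus fix
$\tau$ such that $W(x^+)\le W(x)-ch$. Since $h\ge W(x)$, $h\ge D(z_0')$ and
$W(x^+)\ge0$, it follows that $W(x^+)\le(1-c)W(x)$ and $D(z_0')\le CW(x)$. Along the
closed loop we obtain, using Lemma~\ref{lem:cost}(b) for the second bound,
\begin{equation}\label{eq:cl}
D(z(k))\le C\mu^{2k}H(x(0)),\qquad |\nabla\hl(z(k))|\le C|\nabla V(x(0))|.
\end{equation}
The first bound gives $|z(k)|^2\le C\mu^{2k}L|x(0)|^2$. The second gives
$|z(k)|\le C\chi(|p|)$ with $p=\nabla V(x(0))$. Finally, $\chi(|p|)\le C|x(0)|$,
because $|p|\chi(|p|)\le CH(x(0))\le C|p||x(0)|$.
\end{proof}

By Lemma~\ref{lem:sets}, the horizon $C\ln((1+\sigma)/(\eps\delta))$ always
suffices. The Riccati terminal cost of~\cite{FE}, and its linear tail costs with
quadratic relaxation, have $\sigma=O(L)$ and are therefore covered at a
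logarithmic horizon. If $\cV_M\subseteq\cS_M$ for some $M$, then $M(\cdot)$ is
bounded, and for fixed $\eps$ and $\sigma$ one horizon works for all $\delta$.

\begin{rem}
The closed loop is also input-to-state stable with respect to an additive
disturbance $w$. Indeed, $\Omega'\le2\chi$ and $\chi(|\nabla V(y)|)\le C|y|$ give
$|W(y+w)-W(y)|\le CL|w|(|y|+|w|)$. With $|y|^2\le CW(y)$ and Young's inequality,
$W(x^++w)\le\mu W(x)+CL^2|w|^2$.
\end{rem}

\subsection{Closed-Loop Stability: Trading Terminal Weight for Horizon}

We now interpolate between a bounded terminal cost and the design of~\cite{FE}.
For $\delta\le\delta'\le\bar\delta$, let $x^\top P(\delta')x$ be the optimal
infinite-horizon cost for the quadratic stage cost
\[
\ell'(z)=\ell(z)+\frac{\eps}{2\delta'^2}\sum_i\omega_i(G_iz)^2 .
\]
This is the Riccati terminal cost of~\cite[Theorem~5]{FE}, computed with $\delta'$
in place of $\delta$. Its size is $L'=1+\eps/\delta'^2$. Constants do not depend
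on $\delta'$.

\begin{thm}\label{thm:trade}
There is a constant $C$ with the following property. Let
$\hF(x)=x^\top P(\delta')x$ and $t=\sqrt{L'/L}$. If $N\ge1$ and
\begin{equation}\label{eq:N2}
N\ge M(t)+C\ln(1+M(t)),
\end{equation}
then the origin of the closed loop is globally exponentially stable.
\end{thm}

\begin{proof}
We have $\ell'(z)\asymp L'|z|^2$, and hence $\hF(x)\asymp L'|x|^2$. Therefore the
minimizer in $\hF(x)=\min_u\{\ell'(x,u)+\hF(Ax+Bu)\}$ satisfies
$|(x,u)|\le C|x|$. Comparing second derivatives shows that $\hl(z)\le\ell'(z)$ for
$|z|\le r$, and for all $z$ if $\delta'=\delta$. So there is a constant $r_1$ with
\begin{equation}\label{eq:clf}
\hJ_1(x)\le\hF(x)\qquad\text{for }|x|\le r_1 .
\end{equation}
If $t=1$, this holds for all $x$. Then $\hJ_N\le\hJ_{N-1}$ and
$\hJ_N(x^+)\le\hJ_N(x)-\hl(x,u)$, as in~\cite{FE}. Exponential stability follows
from $c|x|^2\le\hJ_N(x)\le CL|x|^2$.

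Let now $t<1$ and $M=M(t)\ge1$, and put $f=\hJ_N-\hJ_{N-1}$. As before, $\tau$ is a
small constant fixed at the end, and the constant in~\eqref{eq:N2} is chosen after
it. In particular we may assume $N-2\ge M+m_0$.

\emph{i) For all $y$, $f(y)\le\tau|\nabla\hJ_N(y)|^2/L$.}
Consider the optimal extremal for $\hJ_N(y)$, restricted to length $T=N-1$. Then
$H_T=\hJ_1(x_T)+\hJ_1^*(p_T)$. Choose a constant $c_1$ such that for
$|p|\le c_1L'$ the supremum defining $\hF^*(p)$ is attained in the ball of
radius~$r_1$.

Suppose first that $|p_T|\le c_1L'$. By~\eqref{eq:clf},
$\hF^*(p_T)\le\hJ_1^*(p_T)$. Adding $\hF(\bar x_T)$ to~\eqref{eq:low} with $j=T$ and
minimizing gives
\[
\hJ_{N-1}(y)\ge\sum_{k<T}\hl(z_k)+H_T-\hF^*(p_T)
\ge\sum_{k<T}\hl(z_k)+\hJ_1(x_T)=\hJ_N(y),
\]
so $f(y)\le0$.

Suppose now that $|p_T|>c_1L'$. We test $\hJ_1^*(p_T)$ at $cp_T/|p_T|$,
using~\eqref{eq:clf}, and at $cp_T/L$. This gives $H_T\ge c(|p_T|+|p_T|^2/L)$. Thus
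Lemma~\ref{lem:ext} applies, and $H_{N-2}\ge H_T\ge cL'$. Since
$tH_0\le L'+H_0^2/L$ and $H_{M+m_0}\le H_0$, part (c) of that lemma gives
\[
H_{M+m_0}\le C\bigl(ML'+\min\{H_0,H_0^2/L\}\bigr)\le C\bigl(ML'+|p_0|^2/L\bigr).
\]
The last step uses $H_0\le C\Omega(|p_0|)$, which is at most $C|p_0|$ if
$|p_0|\le L$ and at most $C|p_0|^2/L$ otherwise. By part (a),
\[
cL'\le H_{N-2}\le C\mu^{N-M}\bigl(ML'+|p_0|^2/L\bigr).
\]
For a large constant in~\eqref{eq:N2}, the term $C\mu^{N-M}ML'$ is at most
$H_{N-2}/2$ and can be absorbed. Part (d) with $j=N-2$, together with
$\hJ_2(x_{N-2})\le H_{N-2}$, now yields
\[
f(y)\le CH_{N-2}\le C\mu^{N-M}|p_0|^2/L\le\tau|p_0|^2/L .
\]

\emph{ii) A bound involving $\nabla f$.}
Let $C_2L$ be a Lipschitz constant of both $\nabla f$ and $\nabla\hJ_N$. Put
$w=\nabla f(y)$ and $y'=y+w/(C_2L)$. Then $f(y')\ge f(y)+|w|^2/(2C_2L)$ and
$|\nabla\hJ_N(y')|\le|\nabla\hJ_N(y)|+|w|$. For $\tau\le1/(8C_2)$, part i) at $y'$
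gives
\begin{equation}\label{eq:f}
Lf(y)\le2\tau|\nabla\hJ_N(y)|^2-|\nabla f(y)|^2/(4C_2).
\end{equation}

\emph{iii) A Lyapunov function.}
Let $z=(x,u)$ be a closed-loop stage, and put $p=\nabla\hJ_N(x)$,
$p^+=\nabla\hJ_N(x^+)$ and $w=\nabla f(x^+)$. By~\eqref{eq:adj},
$p=\Gamma\nabla\hl(z)+A_K^\top(p^+-w)$. A nonnegative function $\varphi$ with
$CL$-Lipschitz gradient satisfies $|\nabla\varphi|^2\le CL\varphi$. Hence
\[
|p|_*^2\le\lambda|p^+|_*^2+C|w|^2+CL\hl(z),
\]
and $U=\hJ_N-\kappa|\nabla\hJ_N|_*^2/L$ satisfies $\hJ_N/2\le U\le\hJ_N$ for small
$\kappa$. Since $\hJ_N(x^+)-\hJ_N(x)=f(x^+)-\hl(z)$, inequality~\eqref{eq:f} gives
\[
U(x^+)-U(x)\le-(1-C\kappa)\hl(z)
+\frac{2\tau|p^+|^2-\kappa(1-\lambda)|p^+|_*^2}{L}
+\Bigl(C\kappa-\frac1{4C_2}\Bigr)\frac{|w|^2}{L}.
\]
Choose first $\kappa$ and then $\tau$ small. Then
$U(x^+)-U(x)\le-\hl(z)/2\le-c|x|^2$. As $c|x|^2\le U(x)\le CL|x|^2$, the claim
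follows.
\end{proof}

Since $t\ge\delta/\delta'$, a terminal cost designed once for $\delta'$ remains
stabilizing for any smaller $\delta$ at a horizon $O(\ln(2\delta'/\delta))$.

\subsection{Constraint Satisfaction and Violation Guarantees}

We return to the setting of Theorem~\ref{thm:free}. The estimates~\eqref{eq:cl}
bound the slopes of the barriers in closed loop, and the slopes determine the
slacks.

\begin{thm}\label{thm:safe}
There are constants $c$ and $C$ such that, under the hypotheses of
Theorem~\ref{thm:free}, the following holds for all $i$ and all $k\ge0$.
\begin{itemize}
\item[(a)] If $x(0)\in(1-\eta)\cV_\infty$ with $0<\eta<1$, and
\[
\delta\le\delta_\eta:=\frac{c\,\eps\eta}{M(\eta/2)},
\]
then $s_i(z(k))\ge\delta_\eta>0$. In particular, it suffices that $\delta$ is at
most a constant times $\eps\eta/\ln(2/\eta)$.
\item[(b)] If $x(0)\in(1+\nu)\cV_\infty$ with $\nu\ge0$, then
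$s_i(z(k))\ge-C\bigl(\nu+\delta\ln(1/\delta)/\sqrt\eps\bigr)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $y\in(1-\eta)\cV_\infty$ and $\theta=(1-\eta/2)/(1-\eta)\ge1+\eta/2$. Then
$\theta y\in(1-\eta/2)\cV_\infty\subseteq\cS_{M(\eta/2)}$. Apply
Lemma~\ref{lem:ext}(b) to the infinite-horizon optimal extremal from $y$. Its
left-hand side is nonnegative, so
\begin{equation}\label{eq:Heta}
H(y)\le CM(\eta/2)/\eta .
\end{equation}

(a) Take $c\le\min_id_i/2$, so that only the case $s_i(z(k))\le d_i/2$ needs proof.
Lemma~\ref{lem:cost}(c), \eqref{eq:cl} and~\eqref{eq:Heta} give
$\psi(s_i(z(k)))\le CM(\eta/2)/(\eps\eta)$. For small $c$ this is at most
$1/\delta_\eta$, which equals $\psi(\delta_\eta)$ because $\delta_\eta\ge\delta$. The
claim follows since $\psi$ is strictly decreasing.

(b) If $L\le2$, then $\delta/\sqrt\eps\ge1$, and the claim follows from
$|z(k)|\le C|x(0)|\le C(1+\nu)$. Let $L>2$, $\eta=L^{-1/2}$ and
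$y=\frac{1-\eta}{1+\nu}x(0)$. By~\eqref{eq:H}, \eqref{eq:Heta} and
Lemma~\ref{lem:sets},
$|\nabla V(y)|\le1+CH(y)\le C\sqrt L\ln(1/\delta)$. Since
$|x(0)-y|\le C(\nu+\eta)$ and $\nabla V$ is $CL$-Lipschitz, \eqref{eq:cl} gives
\[
|\nabla\hl(z(k))|\le C\bigl(L\nu+\sqrt L\ln(1/\delta)\bigr).
\]
Suppose that $z=z(k)\notin\cZ$, and let $j$ maximize $G_jz/d_j$. Then
$G_jz\ge c|z|$ and $\eps\psi(s_j(z))\ge L|s_j(z)|/2$. So Lemma~\ref{lem:cost}(c)
gives $L|s_j(z)|\le C|\nabla\hl(z)|$. It remains to note that
$s_i(z)\ge(d_i/d_j)s_j(z)$ for all $i$ and that $L^{-1/2}\le\delta/\sqrt\eps$.
\end{proof}

The sets $(1-\eta)\cV_\infty$ exhaust the interior of $\cV_\infty$, and no
controllability is needed. If $\nu>0$ is minimal in (b), the supremum of the
violations along any trajectory from $x(0)$ is at least $\nu\min_id_i$. So the term
$C\nu$ is optimal up to its constant, for every plant and every initial state.

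For comparison, the certificate in~\cite[Section~IV.D]{FE} requires $\hJ_N(x)$ to
exceed the unconstrained optimal cost by at most $O(\eps\ln(1/\delta))$. When it
holds, $\hJ_N(x)$ is at least the constrained optimal cost. If these two optimal
costs differ by $\alpha>0$, it thus requires $\delta\le e^{-c\alpha/\eps}$. For
$Q\succ0$, the requirement in (a) is linear in $\eps$.

\section{Example and Lower Bounds}\label{sec:example}

Consider the system
\begin{equation}\label{eq:ex}
x^+=2x+u,\qquad \pm x/2\le1,\qquad \pm u\le1,\qquad Q=R=\omega_i=1 .
\end{equation}
Here $\cV_\infty=[-1,1]$. For $M\ge1$ we have $\cV_M=\{|x|\le1+2^{1-M}\}$ and
$\cS_M=\{|x|\le1-2^{-M-1}\}$. Hence $M(t)=\log_2(1/t)+O(1)$.

\begin{thm}\label{thm:lower}
Consider~\eqref{eq:ex} with $\hF(x)=\sigma x^2$, $\sigma\ge0$.
\begin{itemize}
\item[(a)] If the closed loop is globally asymptotically stable, then
$4^N(N+\sigma)\ge cL$.
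\item[(b)] Let $N\ge\log_2(1/\delta)+5$ and $0<\eta<1/32$. If the MPC input at
$x=1-\eta$ satisfies $|u|\le1$, then
\[
\delta\le\frac{32\,\eps\eta}{1+\eps\log_2(1/(32\eta))}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Write $\hl(x,u)=\ell_1(x)+\ell_2(u)$. Both terms are even and strictly convex, and
$\ell_1'(x)\ge2x$ for $x\ge0$. The optimality conditions~\eqref{eq:ext} read
\begin{equation}\label{eq:exadj}
p_k=\ell_1'(x_k)+2p_{k+1},\qquad
p_{k+1}=-\ell_2'(u_k)=-2u_k+\eps\bigl(\psi(1+u_k)-\psi(1-u_k)\bigr),
\end{equation}
with $p_N=2\sigma x_N$. Note that $0<\psi(1-u)\le1$ for $u\le0$.

(a) The closed-loop map is continuous and has no positive fixed point. It cannot
satisfy $x^+>x$ for all $x>0$. So $x^+<x$, that is $u_0<-x$, for all $x>0$. At
$x_0=1+2^{-N}$, \eqref{eq:exadj} then gives
\[
p_0\ge p_1\ge\eps\bigl(\psi(-2^{-N})-1\bigr)\ge2^{-N}\eps/\delta^2 .
\]
The trajectory $\bar x_k=1+2^{k+1-N}$, $\bar u_k=-1$ of length $N$ is admissible and
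ends at $3$. By~\eqref{eq:pair} and Lemma~\ref{lem:cost}(d),
\[
2^{-N}p_0=p_0(\bar x_0-x_0)\le CN+2\sigma x_N(3-x_N)\le C(N+\sigma).
\]
Thus $L-1\le C4^N(N+\sigma)$, which proves (a).

(b) The value functions are even and convex, so $p_k\ge0$ if $x_k\ge0$ and $p_k\le0$
if $x_k\le0$. If $x_k\ge0>x_{k+1}$, then $u_k<0$ and $p_{k+1}>0$, a contradiction.
Hence all $x_k,p_k\ge0$ and all $u_k\le0$. By~\eqref{eq:exadj}, $p_{k+1}\le p_k/2$ and
$x_k\le p_k/2$ for $k<N$. In particular $u_k\ge u_0\ge-1$, so $v_k:=1+u_k\ge0$. Also
$p_1\le2+\eps\psi(0)=2+2\eps/\delta$.

Let $j$ be the least integer with $2^{j-1}\ge2+2\eps/\delta$. Then
$2^j<8+8\eps/\delta\le16/\delta$, so $j<N$. Moreover $p_{k+1}\le2^{j-1-k}$, and hence
$x_j\le1/2$. Solving the dynamics gives
\begin{equation}\label{eq:exsum}
\tfrac12\le1-x_j=2^j\eta-\sum_{k<j}2^{j-1-k}v_k .
\end{equation}
Thus $2^j\ge1/(2\eta)>16$, which forces $\delta<\eps$ and $2^j\le16\eps/\delta$. For
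$4\le k<j$ we have $\eps\psi(v_k)\le p_{k+1}+\eps\le2^{j-k}$ and
$\eps2^{k-j}\ge\delta$. Therefore $v_k\ge\eps2^{k-j}$. Now~\eqref{eq:exsum} gives
\[
16\eps\eta/\delta\ge2^j\eta\ge\tfrac12\bigl(1+\eps(j-4)\bigr),
\]
and $j-4\ge\log_2(1/(32\eta))$.
\end{proof}

Theorem~\ref{thm:lower} has four consequences for this plant.
\begin{itemize}
\item For fixed $\eps$ and $\sigma$, Theorems~\ref{thm:free} and~\ref{thm:lower}(a)
show that the shortest globally stabilizing horizon is
\[
\log_2(1/\delta)+O(\ln\ln(1/\delta))\qquad(\delta\to0).
\]
So a horizon independent of $\delta$ is impossible in general, and the coefficient
of $M(\delta)$ in~\eqref{eq:N} cannot be lowered.
\item For $\sigma=P(\delta')\le CL'$, stability requires $4^NN\ge c/t^2$. So
\eqref{eq:N2} is sharp up to an additive $O(\ln(2+M(t)))$, uniformly in $\eps$,
$\delta$ and $\delta'$.
\item For fixed $N$ and $\eps$, the terminal weight must grow like $\delta^{-2}$. The
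growth of the Riccati design in~\cite{FE} is therefore unavoidable at a fixed
horizon.
\item The threshold $\eps\eta/\ln(2/\eta)$ in Theorem~\ref{thm:safe} has the optimal
order in $\eps$ for fixed small $\eta$. It has the optimal order in $\eta$,
including the logarithm, for fixed $\eps$.
\end{itemize}

\begin{rem}
Theorem~\ref{thm:free} fails for the exponential relaxation
$\exp(1-s/\delta)-1-\ln\delta$, which is also considered in~\cite{FE}. Fix
$N,\eps,\delta$ and $\hF=\sigma x^2$ in~\eqref{eq:ex}. Global stability again forces
$u_0<-x$ for all $x>0$, at a cost of order at least $e^{x/\delta}$ as $x\to\infty$.
The constant input $-\theta x$ with $\theta=1/(1+2^{1-N})<1$ keeps all stages in
$\theta x\cZ$ and costs only $O(e^{\theta x/\delta})$. So no finite horizon is globally
stabilizing.
\end{rem}

\section{Conclusion}

With quadratically relaxed barriers, linear MPC needs neither a terminal set nor a
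terminal cost. A logarithmic horizon gives global exponential stability. For a
moderately small $\delta$, it also gives exact constraint satisfaction on nearly all
of the maximal controlled invariant set. Terminal weight and horizon can be exchanged
along a curve that is sharp in the worst case and has the design of~\cite{FE} as one
end point.

Some questions remain open. We do not claim that $M(\delta)$ is necessary for every
plant, and we have not optimized the constants. Theorem~\ref{thm:safe} requires the
horizon~\eqref{eq:N} and does not cover the shorter horizons of
Theorem~\ref{thm:trade}. Finally, when $\eps\ln(1/\eta)$ is small, the sufficient and
the necessary bounds on $\delta$ differ by a factor of order $\ln(1/\eta)$.

\end{document}
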